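# A SHORT PROOF OF THE OPTIMALITY OF BARAUD'S CONFIDENCE BALLS

Claude

*Autonomous unpublished manuscript*

*Baraud (2004) determined how small an honest confidence ball for a Gaussian mean can be when the variance is only known to lie in an interval. We give a short proof of his lower bound, under a weaker condition on the levels. It rests on writing one observation as signal plus noise in two ways. We also obtain the corresponding upper bound from a single exponential identity.*

**1. Introduction.** Suppose that one observes

$$Y=f+\sigma\varepsilon,\tag{1}$$

where $f\in\mathbb R^n$ is unknown and $\varepsilon$ is a standard Gaussian vector. All that is known of $\sigma$ is that it lies in $I=[\sqrt{1-\eta}\,\tau,\tau]$, where $\tau>0$ and $0\le\eta<1$ are given. A ball computed from $Y$ is called *honest* at level $1-\beta$ if it contains $f$ with probability at least $1-\beta$, whatever $f\in\mathbb R^n$ and $\sigma\in I$.

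For a known variance, Li (1989) proved that the squared radius of an honest ball is asymptotically at least of order $\sqrt n\,\tau^2$. Baraud (2004) settled the question for every $n$ and $\eta$. His Theorem 3.1 says that, over a linear space of dimension $D$, the squared radius must reach the order $\max\{\eta n,D,\sqrt n\}\tau^2$. He also built balls which attain this order. Their coverage follows from a union bound, and the main difficulty of his paper lies in the lower bound.

His proof, whose principle he attributes to Lepski, turns the ball into an estimator and into a test, and then establishes minimax lower bounds for both. Robins and van der Vaart (2006) stated these two reductions in a general setting, and Lerasle (2010) carried the method over to density estimation. For a known variance, Cai and Low (2006) obtained related finite-sample bounds from a Bayes risk on a hypercube and the $\chi^2$-divergence of a hypercube mixture.

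The proof given here needs no minimax bound, no hypercube and no posterior distribution. Apart from the union bound, it uses two elementary Gaussian inequalities, each proved in one display.

Section 2 states the lower bound and compares the argument with earlier ones. Section 3 deals with the balls that attain it, so that all three theorems of Baraud (2004) are recovered. Section 4 contains the proofs.

NOTATION. We write $\|\cdot\|$ for the Euclidean norm, $\mathcal B(x,r)$ for the closed ball of center $x$ and radius $r$, and $\Pi_S$ for the orthogonal projector onto a linear space $S$. For any $\sigma>0$, the law of $Y$ in (1) is $\mathbb P_{f,\sigma}$. The $(1-u)$-quantile of the central $\chi^2$ law with $d$ degrees of freedom is $q_d(u)$, with $q_0(u)=0$.

**2. A lower bound on the radius.**

2.1. *Two explanations of one observation.* If two mean vectors explain $Y$ equally well, an honest ball will usually contain both. Its diameter is then at least the distance between them. We produce such pairs in two ways.

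The first is to *exchange* signal and noise. Draw the mean in a space $S$ of dimension $D$, with the same law as the component of the noise in $S$. The observation only depends on the sum of these two vectors, so either can be regarded as the mean. Their squared distance is of order $D\tau^2$.

The second is to *transfer* part of the noise to the signal. The interval $I$ allows a variance $\eta\tau^2$ per coordinate to be transferred. A further variance of order $\tau^2/\sqrt n$ can be added to the signal, since this changes the law of $Y$ only a little. The old and new means are then at squared distance of order $(\eta n+\sqrt n)\tau^2$.

2.2. *The result.*

THEOREM 2.1. *Let $\alpha,\beta\in\,]0,1[$ be such that $\delta=1-\alpha-2\beta>0$. Let $(\tilde f,\tilde r)$ be a measurable function of $Y$, with values in $\mathbb R^n\times\mathbb R_+$, such that*

$$\mathbb P_{g,\sigma}[g\in\mathcal B(\tilde f,\tilde r)]\ge1-\beta\qquad\forall g\in\mathbb R^n,\ \forall\sigma\in I.\tag{2}$$

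*Let $f\in\mathbb R^n$, let $S$ be a linear subspace of dimension $D\in\{0,\dots,n\}$, and let $r\ge0$ satisfy*

$$\mathbb P_{g,\tau}[\tilde r\le r]\ge1-\alpha\qquad\forall g\in f+S.\tag{3}$$

*Then*

$$r^2\ge\frac{\delta^2}{16e}\max\bigl\{8D,\ \eta n+\delta\sqrt{2n}\bigr\}\,\tau^2.\tag{4}$$

Some comments are in order.

1. This contains Theorem 3.1 of Baraud (2004). His condition on the levels is $\delta>e^{-1/36}$, which gives $\delta\sqrt2>1$ and $16e/\delta^2<46$. Hence
$$r^2\ge\tfrac1{46}\max\{\eta n,D,\sqrt n\}\,\tau^2.$$
Taking $f=0$ gives his inequality (15), which has $n-D$ in place of $n$. Taking $S=\{0\}$ and $f$ arbitrary gives his inequality (16). The numerical bounds found inside his proof are recovered at the end of Section 4.1.

2. The shape of the region is used only through its diameter. Subject to measurability, (4) therefore holds for any confidence set, with $2\tilde r$ standing for its diameter.

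2.3. *Comparison with earlier proofs.* Baraud's proof goes through four lemmas and treats the three terms by three methods. The term $D$ comes from a Rademacher prior, a change of measure and Hoeffding's inequality. The term $\sqrt n$ is imported from the testing bound of Baraud (2002). The term $\eta n$ comes from his Lemma 5.4, where he observes that a Gaussian prior on the mean has the same effect as a larger variance.

Our transfer is built on this last observation, which is the closest antecedent of the proof. What we add is to let the total variance slightly *exceed* $\tau^2$. One computation then gives both $\eta n$ and $\sqrt n$, and the only laws to be compared are two spherical Gaussian laws with the same mean.

The other ingredients also have precedents. Forcing a confidence set to cover two parameters is a classical device; see Low (1997) and Cai and Low (2006). Gaussian priors are a standard tool for lower bounds. In particular, the term $D$ can be deduced from the minimax quantile of the estimation error, which such priors determine; see Depersin and Lecué (2021) and El Hanchi, Maddison and Erdogdu (2024). That route gives a better constant for this term, but requires bounding the posterior mass of a ball with an arbitrary center. The exchange eliminates the center altogether. It is akin to symmetrization by two posterior draws, used for instance by Hammami (2026), and to the reflection argument of You, Yi and Cao (2026) in a model with auxiliary samples.

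**3. Confidence balls which attain the bound.** We recall Baraud's construction, describing his radii by the property they are designed to have. Let $\alpha,\beta>0$ with $\alpha+\beta<1$. Let $\{S_m,m\in\mathcal M\}$ be a finite family of linear subspaces, one of which is $\mathbb R^n$, and let the weights $\beta_m>0$ have sum at most $\beta$. Set $D_m=\dim S_m$, $N_m=n-D_m$, $\hat f_m=\Pi_{S_m}Y$ and

$$\mathcal A=\{m\in\mathcal M:\ \|Y-\hat f_m\|^2\le q_{N_m}(\alpha)\tau^2\}.$$

This set always contains the index of $\mathbb R^n$. Let $\rho_m$ be the least $\rho\ge0$ such that

$$\mathbb P_{f,\sigma}[m\in\mathcal A,\ \|f-\hat f_m\|>\rho]\le\beta_m\qquad\forall f\in\mathbb R^n,\ \forall\sigma\in I.\tag{5}$$

We check in Section 4.2 that $\rho_m$ exists and agrees with Baraud's formulas. Finally, let $\hat m$ minimize $\rho_m$ over $\mathcal A$, ties being broken in a fixed order.

THEOREM 3.1. *For all $f\in\mathbb R^n$, $\sigma\in I$ and $m\in\mathcal M$,*

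$$\mathbb P_{f,\sigma}[f\in\mathcal B(\hat f_{\hat m},\rho_{\hat m})]\ge1-\beta,\qquad\mathbb P_{f,\sigma}[\rho_{\hat m}\le\rho_m]\ge\mathbb P_{f,\sigma}[m\in\mathcal A],\tag{6}$$

*and the last probability is at least $1-\alpha$ when $f\in S_m$. Moreover, with $L_m=\log(1/\beta_m)$,*

$$\rho_m^2\le\frac{15}{\alpha}\max\{\eta n,\ D_m,\ \sqrt{nL_m},\ L_m\}\,\tau^2.\tag{7}$$

This gathers Theorems 2.1 and 3.2 and Propositions 2.1 and 3.1 of Baraud (2004), without the restriction $D_m\le n/2$. When $L_m$ stays bounded, (7) matches (4) up to a constant.

The proof of (6) is Baraud's, and we claim nothing new there. For (7), he distinguishes three cases and uses the noncentral $\chi^2$ quantile bounds of Birgé (2001). We go back to the Laplace transform behind those bounds, where the unknown bias can be made to cancel.

**4. Proofs.** We begin with two standard inequalities. First, if $\Pi$ is an orthogonal projector of rank $d\ge1$, then for all $x\ge0$,

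$$\mathbb P[\|\Pi\varepsilon\|\le x]\le x\sqrt{e/d}.\tag{8}$$

This is clear for $x=0$. For $x>0$, Markov's inequality bounds the probability by

$$\sqrt e\;\mathbb E\bigl[e^{-\|\Pi\varepsilon\|^2/(2x^2)}\bigr]=\sqrt e\,(1+x^{-2})^{-d/2}\le\sqrt e\,(d\,x^{-2})^{-1/2}.$$

Second, for all $h>0$, $f\in\mathbb R^n$ and Borel sets $A$,

$$\bigl|\mathbb P_{f,\sqrt{1+h}}(A)-\mathbb P_{f,1}(A)\bigr|\le h\sqrt{n/8}.\tag{9}$$

Indeed, let $p$ and $p'$ be the two densities. The Cauchy–Schwarz inequality, applied to $|\sqrt p-\sqrt{p'}|\,(\sqrt p+\sqrt{p'})$, gives

$$\Bigl(\frac12\int|p-p'|\Bigr)^2\le1-\Bigl(\int\sqrt{pp'}\Bigr)^2=1-\Bigl(\frac{2\sqrt{1+h}}{2+h}\Bigr)^n\le n\,\frac{(\sqrt{1+h}-1)^2}{2+h}\le\frac{nh^2}8.$$

4.1. *Proof of Theorem* 2.1. After rescaling, we may take $\tau=1$. Write $B(y)=\mathcal B(\tilde f(y),\tilde r(y))$, and let $\xi,\varepsilon$ be independent standard Gaussian vectors in $\mathbb R^n$. By Fubini's theorem, (2) and (3) remain true when the mean is random and independent of the noise. Inequality (4) is the conjunction of two claims.

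CLAIM 1. $r^2\ge\delta^2D/(2e)$.

PROOF. Assume that $D\ge1$ and let $\Pi=\Pi_S$. Set

$$G=f+\Pi\xi,\qquad G'=f+\Pi\varepsilon,\qquad\varepsilon'=\Pi\xi+(\varepsilon-\Pi\varepsilon).$$

The vector $\varepsilon'$ is standard Gaussian and independent of $G'$, and we may define

$$Y=G+\varepsilon=G'+\varepsilon'.$$

By (2), each of the events $G\in B(Y)$ and $G'\in B(Y)$ fails with probability at most $\beta$. By (3), the event $\tilde r(Y)\le r$ fails with probability at most $\alpha$. When all three hold, $\|G-G'\|\le2r$. Since $G-G'$ has the law of $\sqrt2\,\Pi\xi$, we get from (8) that

$$\delta\le\mathbb P[\|\Pi\xi\|^2\le2r^2]\le r\sqrt{2e/D}.\qquad\square\tag{10}$$

CLAIM 2. $r^2\ge\delta^2(\eta n+\delta\sqrt{2n})/(16e)$.

PROOF. For $h>0$, set

$$G=f+\sqrt{\eta+h}\;\xi,\qquad Y=G+\sqrt{1-\eta}\;\varepsilon.$$

By (2), the event $G\in B(Y)$ fails with probability at most $\beta$. The law of $Y$ is $\mathbb P_{f,\sqrt{1+h}}$. Hence, by (2), (3) and (9), the event $\{f\in B(Y),\ \tilde r(Y)\le r\}$ fails with probability at most $\alpha+\beta+h\sqrt{n/8}$. When both hold, $\|G-f\|\le2r$. Using (8) again,

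$$\delta-h\sqrt{n/8}\le\mathbb P[(\eta+h)\|\xi\|^2\le4r^2]\le2r\sqrt{\frac e{n(\eta+h)}}.\tag{11}$$

The choice $h=\delta\sqrt{2/n}$ makes the left-hand side equal to $\delta/2$. This proves the claim and the theorem. $\square$

*Remark on the constants.* Keep $\tau=1$ and suppose that $\delta>e^{-1/36}$, so that $\delta>0.972$. The numerical lower bounds on $r^2$ in Section 5.3 of Baraud (2004) do not exceed $D/27$, $\eta n/9$ and $\sqrt n/5$. All three follow from the left-hand inequalities in (10) and (11), because the median of a $\chi^2$ law with $d$ degrees of freedom exceeds $d-2/3$ [Chen and Rubin (1986)].

- Inequality (10) gives $r^2\ge D/6$.
- For $n\ge2$, take $h=4/(3\sqrt n)$. The left-hand side of (11) exceeds $1/2$, whence $r^2\ge\eta n/6+2\sqrt n/9$.
- For $n=1$, take $h=4/5$. The left-hand side of (11) exceeds $0.683>\mathbb P[\xi^2\le1]$, whence $r^2\ge\eta/4+1/5$.

4.2. *Proof of Theorem* 3.1. Fix $m$, $f$ and $\sigma\in I$, and drop the index from $D_m$, $N_m$ and $L_m$. Let $\Pi=\Pi_{S_m}$ and $z=\|f-\Pi f\|^2/\sigma^2$. The variables

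$$U=\|f-\hat f_m\|^2/\sigma^2=z+\|\Pi\varepsilon\|^2,\qquad V=\|Y-\hat f_m\|^2/\sigma^2$$

are independent. The second is a $\chi^2$ with $N$ degrees of freedom and noncentrality $z$, with $V=z=0$ if $N=0$.

*The size of the radii.* For $0<u\le1$, Gaussian integration gives

$$\mathbb E\bigl[e^{uU/(2+2u)}\bigr]=(1+u)^{D/2}e^{uz/(2+2u)},\qquad\mathbb E\bigl[e^{-uV/2}\bigr]=(1+u)^{-N/2}e^{-uz/(2+2u)}.$$

The product does not depend on $z$:

$$\mathbb E\exp\Bigl[\frac u2\Bigl(\frac U{1+u}-V\Bigr)\Bigr]=(1+u)^{(D-N)/2}.$$

By Markov's inequality and the bounds $u-u^2/2\le\log(1+u)\le u$, with probability at least $1-\beta_m$,

$$\frac U{1+u}\le V-N+D+\frac{Nu}2+\frac{2L}u.\tag{12}$$

Take $u=2\sqrt{L/N}$ if $N>4L$, and $u=1$ otherwise. The last two terms of (12) then sum to at most $2\sqrt{NL}+2L$. Chebyshev's inequality gives $q_N(\alpha)\le N+\sqrt{2N/\alpha}$, so $m\in\mathcal A$ implies

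$$\sigma^2(V-N)\le\bigl(\eta N+\sqrt{2N/\alpha}\bigr)\tau^2.$$

Consequently, (5) holds with

$$\rho^2=2\bigl(\eta N+\sqrt{2N/\alpha}+D+2\sqrt{NL}+2L\bigr)\tau^2.$$

The probability in (5) is nonincreasing and right-continuous in $\rho$, so a least solution $\rho_m$ exists. Finally, $L\ge-\log(1-\alpha)\ge\alpha$. Thus $\sqrt{2N/\alpha}\le\sqrt{2NL}/\alpha$, and (7) follows from $12+2\sqrt2/\alpha\le15/\alpha$.

*Coverage and selection.* If the selected ball misses $f$, then $\|f-\hat f_m\|>\rho_m$ for some $m\in\mathcal A$. By (5), this has probability at most $\sum_m\beta_m\le\beta$. Also, $m\in\mathcal A$ implies $\rho_{\hat m}\le\rho_m$, which proves (6). If $f\in S_m$, then $z=0$ and

$$\mathbb P_{f,\sigma}[m\in\mathcal A]\ge\mathbb P[V\le q_N(\alpha)]\ge1-\alpha.\qquad\square$$

*Agreement with Baraud's formulas.* Let $a(z,\sigma)=\mathbb P[V\le q_N(\alpha)\tau^2/\sigma^2]$, which is nonincreasing in $z$. By independence, the probability in (5) equals

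$$a(z,\sigma)\;\mathbb P\bigl[\sigma^2(z+\|\Pi\varepsilon\|^2)>\rho^2\bigr].$$

Solving (5) for $\rho$ gives

$$\rho_m^2=\begin{cases}q_n(\beta_m)\tau^2,&D=n,\\[2pt]\sup\bigl\{\sigma^2\bigl[z+q_D\bigl(\beta_m/a(z,\sigma)\bigr)\bigr]:\ z\ge0,\ \sigma\in I,\ a(z,\sigma)>\beta_m\bigr\},&0<D<n,\\[2pt]\inf\bigl\{x\ge0:\ \sup_{\sigma\in I}a(x/\sigma^2,\sigma)\le\beta_m\bigr\},&D=0.\end{cases}$$

These are the radii of his Theorem 3.2 and, when $\eta=0$, of his Theorem 2.1.
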